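\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\H{{\cal H}}
\def\pa{\partial}
\def\bs{\setminus}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\d{\delta}
\def\G{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\car{\operatorname{car}}
\def\mass{{\bf M}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\begin{document}

\begin{center}\Large\textbf{A new 2-dimensional minimal cone, and unions of minimal cones without stability assumptions}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\centerline{\large\textbf{Abstract.}}
We show that the cone over the Petersen graph, placed symmetrically in the unit sphere of $\R^5$, is Almgren minimal. It is a new type of singularity for 2-dimensional soap films, and it is neither a union nor a product of the known ones. We also show that, for each prime $p$, every almost orthogonal union of 2-dimensional $\Z_p$-topological minimal cones is Almgren minimal. No uniqueness or stability is assumed, and the angle condition is explicit.

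\section{Introduction}

In this article we add a new singularity to the list of 2-dimensional minimal cones, and we give a general criterion for a union of minimal cones to be minimal.

Minimal sets were introduced by Almgren \cite{Al76} as a model for soap films. In dimension 2 their local structure is governed by minimal cones. Taylor \cite{Ta} in $\R^3$, and David \cite{DJT,DEpi} in $\R^n$, proved that near each of its points a reduced minimal set can be parametrized by such a cone. The main remaining problem is therefore to find these cones. Each of them is the cone over a finite graph on the unit sphere, called its link.

In $\R^3$ there are three: the plane, the $\Y$ set and the $\T$ set, whose links are a circle, a theta graph and the complete graph on four vertices. Liang \cite{YXY} found a fourth in $\R^4$, by proving the minimality of the product $Y\times Y$ of two 1-dimensional $\Y$ sets. Its link is the complete bipartite graph $K_{3,3}$. As far as we know, no other 2-dimensional minimal cone with connected link has been found since, in any ambient dimension; see the accounts in \cite{2T,stableYXY,HLZ}. The new products in \cite{HLZ} have dimension at least 3.

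All the other known examples are unions of these four. Almost orthogonal unions of planes are minimal \cite{2p,2ptopo}, and some angle condition is necessary by a result of Lawlor \cite{La94}. In \cite{2T}, Liang proved that the almost orthogonal union of two 2-dimensional Almgren minimal cones is minimal if both are sliding stable and have a uniqueness property, and announced a topological version. The angle is not explicit. The hypotheses have to be checked cone by cone, and this is done for the four known cones in \cite{stable,unique,stableYXY}.

We prove two theorems.

$1^\circ$ \emph{The cone over the Petersen graph is an Almgren minimal cone in $\R^5$} (Theorem \ref{petersen}). It consists of 15 congruent planar sectors of angle $\arccos\frac13$, which meet in threes along 10 rays. Its link is connected and has 10 triple points, whereas each component of the link of an earlier example has at most 6. The underlying fan is familiar in tropical geometry as the space of trees with five leaves \cite{SS}.

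$2^\circ$ \emph{An almost orthogonal union of any finite number of 2-dimensional $\Z_p$-topological minimal cones is Almgren minimal} (Theorem \ref{union} and Corollary \ref{topunion}). For two cones, it is enough that the cosine of the angle between their linear spans be at most $\frac13p^{-r}$, where $r$ is the larger of the first Betti numbers of the links. Measure stability, sliding stability and uniqueness play no role. In fact we only need a weaker property than topological minimality, which we call minimality modulo $p$. All five cones above have it for $p=2$, so they can be combined freely (Corollary \ref{families}).

The constant in $2^\circ$ is not claimed to be sharp. The theorem also says nothing about Almgren minimal cones that are not minimal modulo any prime; we know of no such cone in dimension 2.

Both proofs follow the scheme of \cite{YXY}, which extends the paired calibrations of Lawlor and Morgan \cite{LM94} and Brakke \cite{Br91} to higher codimension. One fills the cycles of the link by chains inside the competitor, and bounds each chain from below by a projection, as in Morgan's calibrations modulo $\nu$ \cite{Mo87}. Linear relations among the cycles then limit the overlaps. Huang, Liang and Zhang \cite{HLZ} also exploit cycles beyond the obvious generators. For the Petersen graph we use the 10 hexagons together with the 15 octagons, and none of the pentagons. Only three overlap patterns can then occur, and each is estimated by hand. For unions, we add to the cycles of one cone arbitrary cycles of the others, and average over all choices. This cancels a definite fraction of the overlap, which pays for the lack of orthogonality.

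The article is organized as follows. Section 2 contains the definitions. Section 3 treats unions. In Section 4 we compare minimality modulo $p$ with the usual notions and state the projection criterion. In Section 5 we apply this criterion, first to the known cones and then to the Petersen cone.

\section{Definitions and preliminaries}

\subsection{Notation}

$B$ is the closed unit ball of $\R^n$, $\H^2$ is the 2-dimensional Hausdorff measure, and $\Z_p=\Z/p\Z$ with $p$ prime.

A 2-plane is represented by a unit simple 2-vector $\xi$, defined up to sign. The Jacobian on this plane of a linear map $f$ is $J_\xi f$. If $\xi=v\wedge w$ with $v,w$ orthonormal, then
\begin{equation}\label{amgm}
J_\xi f=|f(v)\wedge f(w)|\le\tfrac12\big(|f(v)|^2+|f(w)|^2\big).
\end{equation}

A 2-form is written as a linear function $\Omega(\xi)=\sum_{i<j}\Omega_{ij}\xi_{ij}$ of the coordinates of a 2-vector. Its Euclidean norm is given by $|\Omega|^2=\sum_{i<j}\Omega_{ij}^2$. Its comass $\|\Omega\|$ is its maximum on unit simple 2-vectors, so $\|\Omega\|\le|\Omega|$.

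\subsection{Minimal sets}

Let $E\subset\R^n$ be closed, with locally finite $\H^2$ measure.

\begin{defn}
$1^\circ$ $E$ is Almgren minimal if $\H^2(E\cap D)\le\H^2(\varphi(E\cap D))$ for each closed ball $D$ and each Lipschitz map $\varphi:\R^n\to\R^n$ such that $\varphi(D)\subset D$ and $\varphi=id$ outside $D$.

$2^\circ$ Let $n\ge3$. A closed set $F$ is a $\Z_p$-topological competitor of $E$ in a ball $D$ if $F\bs D=E\bs D$, and every Euclidean $(n-3)$-sphere in $\R^n\bs(D\cup E)$ that is nonzero in $H_{n-3}(\R^n\bs E;\Z_p)$ is also nonzero in $H_{n-3}(\R^n\bs F;\Z_p)$. The set $E$ is $\Z_p$-topological minimal if $\H^2(E\cap D)\le\H^2(F\cap D)$ for all such $F$ and $D$.
\end{defn}

Topological minimal sets are Almgren minimal \cite[Corollary 3.17]{topo}. As usual, minimal sets are supposed to be reduced, that is, equal to the support of the restriction of $\H^2$ to them.

We call \emph{net cone} a set $K=\{tx:t\ge0,\ x\in L\}$, where $L\subset\pa B$ is a finite union of arcs of great circles that meet only at their endpoints. The graph $L$ is the link of $K$. By \cite[Proposition 14.1]{DJT}, every 2-dimensional Almgren minimal cone is a net cone.

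\subsection{Minimality modulo $p$}

By a chain we mean a compactly supported rectifiable 2-chain of finite mass with coefficients in $\Z_p$ (see \cite{Fl}, or \cite[4.2.26]{Fe}). A chain $S$ is given by an oriented rectifiable set and a $\Z_p$-valued multiplicity. Its carrier $\car S$ is the set where the multiplicity is nonzero, and we put $\mass(S)=\H^2(\car S)$. We use three standard facts.

(a) Chains are added by adding their multiplicities almost everywhere.

(b) The push-forward $f_\#$ by a Lipschitz map is linear, commutes with $\pa$, and depends only on the values of $f$ on the support. Moreover $\car f_\#S\subset f(\car S)$ up to a null set.

(c) Two chains that lie in the same 2-plane and have the same boundary are equal.

Let $K$ be a net cone with link $L$, and let $Z(K)=H_1(L;\Z_p)$ be the finite vector space of 1-cycles of $L$. For $c\in Z(K)$, let $K_c$ be the cone over $c$ with vertex $0$. This chain lies in $K\cap B$, and $\pa K_c=c$.

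\begin{defn}
A filling for $K$ is a linear map $\G$ from $Z(K)$ to the space of chains, such that $\pa\G(c)=c$ for all $c$. Its carrier is $E(\G)=\bigcup_c\car\G(c)$. We say that $K$ is minimal modulo $p$ if every filling satisfies
\[\H^2(E(\G))\ge\H^2(K\cap B).\]
\end{defn}

This notion does not depend on the ambient space, since a filling can be projected orthogonally onto the span of $K$.

Given a filling $\G$, fix a measurable orientation $\xi(x)$ of the approximate tangent planes of $E(\G)$, and let $\theta_x(c)$ be the multiplicity of $\G(c)$ at $x$. By (a), for almost every $x\in E(\G)$,
\begin{equation}\label{theta}
\theta_x:Z(K)\to\Z_p\quad\mbox{is a nonzero linear form.}
\end{equation}

\section{Almost orthogonal unions of 2-dimensional minimal cones}

We say that subspaces $V_1,\dots,V_N$ of $\R^n$ are \emph{$\e$-orthogonal} if
\begin{equation}\label{orth}
(1-\e)\sum_i|y_i|^2\le\Big|\sum_iy_i\Big|^2\le(1+\e)\sum_i|y_i|^2\quad\mbox{for all }y_i\in V_i.
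\end{equation}
For $N=2$, this means that the cosine of the smallest angle between $V_1$ and $V_2$ is at most $\e$.

\begin{thm}[Minimality of unions]\label{union}
Let $K_1,\dots,K_N\subset\R^n$ be net cones that are minimal modulo $p$, and let $r\ge1$ be such that $\dim Z(K_i)\le r$ for all $i$. If the linear spans $V_i$ of the $K_i$ are $\frac13p^{-r}$-orthogonal, then $K=\bigcup_iK_i$ is minimal modulo $p$.
\end{thm}

\begin{proof}
Set $\d=p^{-r}\le\frac12$ and $\e=\d/3$, so that
\begin{equation}\label{eps}
2\e+4\e^2\le\d.
\end{equation}
By \eqref{orth} the sum $V=\sum V_i$ is direct. Hence the links are disjoint, $\H^2(K\cap B)=\sum\H^2(K_i\cap B)$, and $Z(K)=\bigoplus Z_i$ with $Z_i=Z(K_i)$.

Let $\pi_i$ be the orthogonal projection onto $V_i$. Let $\rho_i$ be the projection onto $V_i$ that vanishes on $V^\perp$ and on each $V_j$, $j\ne i$. Set $\psi_i=2\pi_i-\rho_i$. Both $\rho_i$ and $\psi_i$ are the identity on $V_i$.

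\medskip
$1^\circ$ We claim that for every 2-plane $\xi$,
\begin{align}
\sum_jJ_\xi\psi_j+(1-\d)\sum_jJ_\xi\rho_j&\le2,\label{mixed}\\
J_\xi\psi_i+\sum_jJ_\xi\rho_j&\le2\quad\mbox{for each }i.\label{pure}
\end{align}

On the abstract orthogonal sum of the $V_j$, define an operator $C$ by $(Cy)_i=\sum_{j\ne i}\pi_iy_j$. It is symmetric, and $|\sum y_j|^2=|y|^2+\la y,Cy\ra$. So its operator norm is at most $\e$.

Take $v\in\R^n$ and set $y=(\rho_jv)_j$. Then $\psi_jv=y_j+2(Cy)_j$ and $|v|^2\ge|y|^2+\la y,Cy\ra$. Therefore, by \eqref{eps},
\[
\sum_j|\psi_jv|^2+(1-\d)\sum_j|\rho_jv|^2-2|v|^2\le2\la y,Cy\ra+4|Cy|^2-\d|y|^2\le0.
\]
Next fix $i$, let $y'$ be $y$ with its $i$-th entry replaced by $0$, and set $h=(Cy)_i=(Cy')_i$. Then $\la y,Cy\ra=2\la y_i,h\ra+\la y',Cy'\ra$, and so
\[
|\psi_iv|^2+\sum_j|\rho_jv|^2-2|v|^2\le4|h|^2-|y'|^2-2\la y',Cy'\ra\le(4\e^2+2\e-1)|y'|^2\le0.
\]
We apply these two inequalities to an orthonormal basis of $\xi$, and the claim follows from \eqref{amgm}.

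\medskip
$2^\circ$ Let $\G$ be a filling for $K$, with carrier $E$ and multiplicities $\theta_x$. Denote by $\theta_x^i$ the restriction of $\theta_x$ to $Z_i$. We bound $\H^2(K_i\cap B)$ in two ways.

First, $c\mapsto\psi_{i\#}\G(c)$, $c\in Z_i$, is a filling for $K_i$. Its carrier lies in $\psi_i(\{x\in E:\theta^i_x\ne0\})$. The minimality of $K_i$ and the area formula give
\begin{equation}\label{first}
\H^2(K_i\cap B)\le\int_{\{x\in E:\,\theta_x^i\ne0\}}J_{\xi(x)}\psi_i\,d\H^2(x).
\end{equation}

Second, set $Z_i'=\bigoplus_{j\ne i}Z_j$, and take any linear map $A:Z_i\to Z_i'$. Since $\rho_i$ sends the other links to the origin, $\rho_{i\#}(c+Ac)=c$ for $c\in Z_i$. Thus $c\mapsto\rho_{i\#}\G(c+Ac)$ is also a filling for $K_i$, and
\[
\H^2(K_i\cap B)\le\int_{\{x\in E:\,\theta_x^i+\theta_x\circ A\ne0\}}J_{\xi(x)}\rho_i\,d\H^2(x).
\]
We average over the finitely many maps $A$. If $m_i(x)$ denotes the proportion of those for which $\theta_x^i+\theta_x\circ A\ne0$, we get
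\begin{equation}\label{second}
\H^2(K_i\cap B)\le\int_Em_i(x)\,J_{\xi(x)}\rho_i\,d\H^2(x).
\end{equation}
Suppose that $\theta_x$ does not vanish on $Z_i'$. Then $A\mapsto\theta_x\circ A$ is a linear surjection onto the dual of $Z_i$, so it takes all values equally often. Hence
\begin{equation}\label{cancel}
m_i(x)=1-p^{-\dim Z_i}\le1-\d.
\end{equation}

\medskip
$3^\circ$ We add \eqref{first} and \eqref{second} for all $i$, and obtain $2\H^2(K\cap B)\le\int_E\Phi\,d\H^2$, where
\[
\Phi(x)=\sum_{i:\,\theta_x^i\ne0}J_{\xi(x)}\psi_i+\sum_im_i(x)J_{\xi(x)}\rho_i.
\]
If only one of the $\theta_x^i$ is nonzero, then $\Phi(x)\le2$ by \eqref{pure}. If at least two are nonzero, then \eqref{cancel} holds for every $i$, and $\Phi(x)\le2$ by \eqref{mixed}. We conclude that $\H^2(K\cap B)\le\H^2(E)$.
\end{proof}

\section{Properties of minimality modulo $p$}

\subsection{Topological minimal $\Rightarrow$ minimal modulo $p$ $\Rightarrow$ Almgren minimal}

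\begin{pro}\label{compare}
Let $K\subset\R^n$ be a net cone.

$1^\circ$ If $K$ is minimal modulo $p$, then it is Almgren minimal.

$2^\circ$ If $K$ is $\Z_p$-topological minimal, then it is minimal modulo $p$.
\end{pro}

\begin{proof}
$1^\circ$ Take $D$ and $\varphi$ as in the definition. After enlarging $D$ and dilating, we may suppose that $D=B$. Since $\varphi$ fixes $\pa B$, the map $c\mapsto\varphi_\#K_c$ is a filling. Its carrier lies in $\varphi(K\cap B)$, so $\H^2(\varphi(K\cap B))\ge\H^2(K\cap B)$.

\medskip
$2^\circ$ Suppose that a filling $\G$ satisfies $\H^2(E(\G))<\H^2(K\cap B)$. Subdivide the link into arcs shorter than $\frac\pi2$. Let $K'$ be the union of the triangles with vertices $0,2v,2w$, where $v,w$ are the ends of an arc. Then $K\cap B\subset K'\subset K$. Let $K'_c$ be the polyhedral chain obtained by extending $K_c$ to these triangles, and set $\G'(c)=\G(c)+K'_c-K_c$.

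Let $G$ be the dual of $Z(K)$, with all nonzero elements of norm 1. Through its multiplicities, $\G'$ is a rectifiable chain with coefficients in the finite group $G$. Its mass is the measure of its carrier (see \cite{Fl,Wh}), which is less than $\H^2(K')$. Its boundary is polyhedral.

By the definition of mass, there are polyhedral $G$-chains $Q_k$ that tend to $\G'$ in the flat norm, and whose masses tend to that of $\G'$. The polyhedral cycles $\pa\G'-\pa Q_k$ tend to $0$ in the flat norm. So they can be written as $R_k+\pa S_k$, with $R_k$ and $S_k$ polyhedral and of mass tending to $0$. The 1-cycle $R_k$ in turn bounds a polyhedral chain of mass tending to $0$: take the cone over each connected component from one of its points. After adding these corrections to $Q_k$, with $k$ large, we get a polyhedral $G$-chain $Q$ such that $\pa Q=\pa\G'$ and $\H^2(\operatorname{spt}Q)<\H^2(K')$. Evaluating its coefficients at $c$ gives a polyhedral chain $Q(c)$ with $\pa Q(c)=\pa K'_c$.

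Set $F=\operatorname{spt}Q\cup\overline{K\bs K'}$, and let $D$ be a ball whose interior contains $K'$ and $\operatorname{spt}Q$. Then $F\bs D=K\bs D$ and $\H^2(F\cap D)<\H^2(K\cap D)$. We get a contradiction if $F$ is a topological competitor of $K$.

Let $\Sigma\subset\R^n\bs(D\cup K)$ be a sphere that is nonzero in $H_{n-3}(\R^n\bs K;\Z_p)$. The set $K\cup\{\infty\}$ is the suspension of the link, so its 2-cycles are the infinite cones $K_c^\infty$ over the cycles $c\in Z(K)$. By Alexander duality over the field $\Z_p$, the sphere $\Sigma$ has a nonzero linking number with some $K_c^\infty$. The cycle $K_c^\infty-K'_c+Q(c)$ lies in $F\cup\{\infty\}$. It differs from $K_c^\infty$ by a cycle that bounds in $D$, so it has the same linking number with $\Sigma$. Hence $\Sigma$ is nonzero in $H_{n-3}(\R^n\bs F;\Z_p)$.
\end{proof}

Theorem \ref{union} and Proposition \ref{compare} give at once:

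\begin{cor}\label{topunion}
Let $K_1,\dots,K_N\subset\R^n$ be 2-dimensional $\Z_p$-topological minimal cones, whose links have first Betti number at most $r$. If their linear spans are $\frac13p^{-r}$-orthogonal, then $\bigcup_iK_i$ is an Almgren minimal cone.
\end{cor}

\subsection{A projection criterion}

The next proposition is the argument of \cite{YXY,HLZ}, stated for an arbitrary weighted family of cycles. For a 2-plane $P$, let $\pi_P$ be the orthogonal projection onto $P$, and let $\omega_P$ be the unit simple 2-form of $P$, so that $J_\xi\pi_P=|\omega_P(\xi)|$.

\begin{pro}\label{criterion}
Let $K$ be a net cone and $p=2$. Suppose that finitely many cycles $c_j\in Z(K)$, planes $P_j$ and weights $w_j>0$ satisfy
\begin{equation}\label{total}
\sum_jw_j\,\mass(\pi_{P_j\#}K_{c_j})=\H^2(K\cap B),
\end{equation}
and that for every linear form $\theta:Z(K)\to\Z_2$ and every 2-plane $\xi$,
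\begin{equation}\label{pointwise}
\sum_{j:\,\theta(c_j)=1}w_j\,|\omega_{P_j}(\xi)|\le1.
\end{equation}
Then $K$ is minimal modulo 2.
\end{pro}

\begin{proof}
Let $\G$ be a filling. By (c), $\pi_{P_j\#}\G(c_j)=\pi_{P_j\#}K_{c_j}$. So (b) and the area formula give
\[
\mass(\pi_{P_j\#}K_{c_j})\le\int_{\{x\in E(\G):\,\theta_x(c_j)=1\}}|\omega_{P_j}(\xi(x))|\,d\H^2(x).
\]
We multiply by $w_j$ and sum. By \eqref{total}, \eqref{theta} and \eqref{pointwise}, the result is $\H^2(K\cap B)\le\H^2(E(\G))$.
\end{proof}

\section{Minimality of the Petersen cone}

From now on $p=2$.

\subsection{The four known cones}

We first recall how the criterion applies to the known cones (cf. \cite{YXY,HLZ}), since we shall use them in unions.

\begin{pro}\label{known}
Planes, $\Y$ sets, $\T$ sets and $Y\times Y$ are minimal modulo 2.
\end{pro}

\begin{proof}
In each case below, $\pi_{P_j}$ is injective on the cone over $c_j$. So \eqref{total} holds as soon as, on each face, the weighted Jacobians of the cycles through that face add up to 1. For a plane we use its only nonzero cycle, with weight 1.

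For $\Y\subset\R^3$ we use the three cycles made of two half circles, with weight $1/\sqrt3$. Each is projected onto the plane through the spine that is perpendicular to the omitted half plane. Each face lies in two cycles, with Jacobian $\sqrt3/2$. The three cycles add up to $0$, so $\theta$ selects at most two. The unit normals of two of the planes satisfy $|n_1\pm n_2|\le\sqrt3$, which gives \eqref{pointwise}.

For $\T\subset\R^3$, take as vertices the points $(\pm1,\pm1,\pm1)$ whose coordinates have product 1. We use the three quadrilaterals, with weight $1/\sqrt2$. Each is projected onto the coordinate plane in which it becomes a square. Each face lies in two cycles, with Jacobian $1/\sqrt2$. Again $\theta$ selects at most two, and now $|n_1\pm n_2|=\sqrt2$.

For $Y\times Y\subset\R^2\times\R^2$, let $a_i$ and $b_i$ be unit normals to the $i$-th branch in the first and second factor. Let $c_{ij}$ be the quadrilateral that omits the $i$-th branch of the first factor and the $j$-th branch of the second. We project it onto the span of $a_i,b_j$, with weight $\frac13$. Each face lies in four cycles, with Jacobian $\frac34$. Each row and each column of $(c_{ij})$ adds up to $0$. Hence a real matrix $(\sigma_{ij})$ with $|\sigma_{ij}|=\theta(c_{ij})\in\{0,1\}$ has at most two nonzero entries in each row and column, and its operator norm is at most 2. Since $\sum_i\la a_i,v\ra^2=\frac32|v|^2$ on $\R^2$, and likewise for the $b_j$, the form $\sum\sigma_{ij}a_i\wedge b_j$ has comass at most 3. This gives \eqref{pointwise}.
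\end{proof}

\subsection{The Petersen cone and its cycles}

The vertices of the Petersen graph are the ten pairs $I=ij$ in $\{1,\dots,5\}$. Two pairs form an edge $I|J$ when they are disjoint. Consider the following vectors of $\R^5$:
\begin{equation}\label{vertices}
\begin{aligned}
v_{12}&=(2,\sqrt2,0,0,0),&v_{34}&=(2,-\sqrt2,0,0,0),\\
v_{35}&=(0,\sqrt2,2,0,0),&v_{45}&=(0,\sqrt2,-2,0,0),\\
v_{15}&=(0,-\sqrt2,0,2,0),&v_{25}&=(0,-\sqrt2,0,-2,0),\\
v_{13}&=(-1,0,-1,-1,\sqrt3),&v_{24}&=(-1,0,1,1,\sqrt3),\\
v_{14}&=(-1,0,1,-1,-\sqrt3),&v_{23}&=(-1,0,-1,1,-\sqrt3).
\end{aligned}
\end{equation}
They span $\R^5$. The product $\la v_I,v_J\ra$ equals $6$ if $I=J$, equals $2$ if $I\cap J=\emptyset$, and equals $-2$ otherwise. Hence each permutation of $\{1,\dots,5\}$ permutes the $v_I$ by a linear isometry of $\R^5$.

The \emph{Petersen cone} is the union of the 15 sectors
\[
K=\bigcup_{I\cap J=\emptyset}\{\lambda v_I+\mu v_J:\lambda,\mu\ge0\}.
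\]
At an interior point $v$ of the sector $I|J$, the numbers $\la v,v_I\ra$ and $\la v,v_J\ra$ exceed $2(\lambda+\mu)$, and the other eight products do not. So $v$ determines $I|J$. It also lies on none of the ten rays, where the second largest product is attained three times. Thus $K$ is a net cone whose link is an embedded Petersen graph. We write $\H^2(K\cap B)=15\kappa$, with $\kappa=\frac12\arccos\frac13$.

\begin{thm}\label{petersen}
The Petersen cone is minimal modulo 2. In particular it is an Almgren minimal cone in $\R^n$ for all $n\ge5$.
\end{thm}

The proof occupies this subsection and the next. We apply Proposition \ref{criterion} to 25 cycles.

For a pair $I=ij$, the six pairs that meet $I$ in exactly one element form a hexagon $h_I$. We give it the plane and the weight
\[
P_I=\operatorname{span}\{v_{ik}-v_{jk}:k\notin I\},\qquad w_6=\frac1{2\sqrt6}.
\]
For an edge $I|J=ij|kl$, set $o_{I|J}=h_I+h_J$. With $m$ the fifth index, we give this cycle the plane and the weight
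\[
P_{I|J}=\operatorname{span}\{v_{im}-v_{jm},\ v_{km}-v_{lm}\},\qquad w_8=\frac1{4\sqrt2}.
\]
We write $\omega_I$ and $\omega_{I|J}$ for the unit forms of these planes. The whole construction is invariant under permutations.

\begin{lem}\label{sum}
These cycles, planes and weights satisfy \eqref{total}.
\end{lem}

\begin{proof}
By symmetry it is enough to look at $h_{12}$ and $o_{12|34}$. Note that $|v_I\wedge v_J|=4\sqrt2$ for every edge.

The plane $P_{12}$ is the $(x_4,x_5)$-plane. The consecutive vertices $13,24,15,23,14,25$ of $h_{12}$ project to
\[
(-1,\sqrt3),\ (1,\sqrt3),\ (2,0),\ (1,-\sqrt3),\ (-1,-\sqrt3),\ (-2,0).
\]
This is a regular hexagon. So the six sectors project without overlap, each with Jacobian $\sqrt6/4$.

The plane $P_{12|34}$ is the $(x_3,x_4)$-plane. The cycle $o_{12|34}$ is the octagon $35,24,15,23,45,13,25,14$, whose vertices project to
\[
(2,0),\ (1,1),\ (0,2),\ (-1,1),\ (-2,0),\ (-1,-1),\ (0,-2),\ (1,-1).
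\]
So the eight sectors project without overlap, each with Jacobian $\sqrt2/4$.

The left-hand side of \eqref{total} is therefore
\[
10\cdot\frac1{2\sqrt6}\cdot6\cdot\frac{\sqrt6}4\,\kappa+15\cdot\frac1{4\sqrt2}\cdot8\cdot\frac{\sqrt2}4\,\kappa=15\kappa.\qedhere
\]
\end{proof}

Next we find which of the 25 cycles a linear form can select. Set
\[
S_0=\{13,14,23,24\},\qquad S_1=\{12,34,15,25,35,45\},
\]
and let $O$ be the set of the eight edges that join a vertex in $S_0$ to a vertex in $S_1$.

\begin{lem}\label{patterns}
Let $\theta:Z(K)\to\Z_2$ be linear. Up to a permutation of $\{1,\dots,5\}$, the set of our cycles on which $\theta=1$ is empty, or consists of

$1^\circ$ the $h_I$ with $I\in S_0$, and the $o_{I|J}$ with $I|J\in O$; or

$2^\circ$ the $h_I$ with $I\in S_1$, and the $o_{I|J}$ with $I|J\in O$; or

$3^\circ$ the ten hexagons, and no octagon.
\end{lem}

\begin{proof}
The edge $ij|kl$ lies in exactly four hexagons, namely $h_{ik},h_{il},h_{jk},h_{jl}$. Hence $\sum_Ih_I=0$, and $\sum_{I\ni i}h_I=0$ for each $i$.

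View $S=\{I:\theta(h_I)=1\}$ as the edge set of a graph on $\{1,\dots,5\}$. By these relations, $S$ has an even number of edges and all its degrees are even. The same holds for its complement. One of the two graphs has at most four edges, so it is empty or a 4-cycle. Thus, up to a permutation, $S$ is empty, $S_0$, $S_1$ or $S_0\cup S_1$. Finally, $\theta(o_{I|J})=1$ if and only if exactly one of $I,J$ is in $S$.
\end{proof}

\subsection{The pointwise estimate}

We multiply \eqref{pointwise} by $8\sqrt2=\sqrt{128}$. For a 2-plane $\xi$, set
\[
W=2\sum_{I|J\in O}|\omega_{I|J}(\xi)|,\qquad W_i=\frac4{\sqrt3}\sum_{I\in S_i}|\omega_I(\xi)|\quad(i=0,1).
\]
By Lemma \ref{patterns}, condition \eqref{pointwise} is equivalent to the following.

\begin{pro}\label{estimate}
Each of $W+W_0$, $W+W_1$ and $W_0+W_1$ is at most $\sqrt{128}$.
\end{pro}

\begin{proof}
We shall bound each of the three sums by a maximum of 2-forms evaluated at $\xi$, and then estimate the comass of these forms. We use the following orthogonal basis of 2-forms, arranged in four groups:
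\[
\begin{array}{c|l|l}
\mbox{group}&\mbox{forms}&\mbox{squared norms}\\\hline
0&a=\sqrt2\,\xi_{12}&2\\
1&s=\xi_{13},\quad t=\sqrt2\,\xi_{23},\quad u=-\sqrt3\,\xi_{45}&1,\ 2,\ 3\\
2&s'=\xi_{14},\quad t'=-\sqrt2\,\xi_{24},\quad u'=-\sqrt3\,\xi_{35}&1,\ 2,\ 3\\
3&x=\sqrt3\,\xi_{15},\quad y=\sqrt6\,\xi_{25},\quad z=\xi_{34}&3,\ 6,\ 1
\end{array}
\]
By \eqref{vertices}, the permutations that preserve $S_0$ are generated by three simple isometries.
\begin{itemize}
\item The transposition $(12)$ changes the signs of $x_4,x_5$. So it changes the signs of groups 2 and 3.
\item The transposition $(34)$ changes the signs of $x_3,x_5$. So it changes the signs of groups 1 and 3.
\item The permutation $(13)(24)$ exchanges $x_3,x_4$ and changes the sign of $x_2$. So it exchanges $(s,t,u)$ with $(s',t',u')$, fixes $x$, and changes the signs of $a,y,z$.
\end{itemize}

From \eqref{vertices} we also read the unit 2-vectors of four of our planes:
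\[
\begin{aligned}
P_{14|35}:&\quad\tfrac14(e_1-e_4)\wedge(e_1+\sqrt2e_2-e_3+e_4-\sqrt3e_5),\\
P_{13}:&\quad\tfrac14(\sqrt3e_1+e_5)\wedge(\sqrt2e_2+e_3-e_4),\\
P_{15}:&\quad\tfrac14(e_1+\sqrt2e_2+e_4)\wedge(\sqrt3e_3-e_5),\\
P_{12}:&\quad e_5\wedge e_4.
\end{aligned}
\]
Expanding them gives
\begin{equation}\label{forms}
\begin{aligned}
4\,\omega_{14|35}&=a-(s+u)+(2s'-t')-(x+z),\\
\tfrac4{\sqrt3}\,\omega_{13}&=a+(s-\tfrac u3)-(s'-\tfrac{u'}3)-\tfrac y3,\\
\tfrac4{\sqrt3}\,\omega_{15}&=(s+t+\tfrac u3)-(z+\tfrac{x+y}3),\\
\tfrac4{\sqrt3}\,\omega_{12}&=\tfrac43u.
\end{aligned}
\end{equation}
The other forms in $W,W_0,W_1$ are, up to sign, images of these four under the above symmetries.

Let $\mathcal A\subset\R^4$ be the set of the following 24 vectors $\a=(\a_0,\a_1,\a_2,\a_3)$. A vector of \emph{type $i$} has $\a_i=\pm2$ and its other entries zero. A vector of \emph{type $*$} has all its entries equal to $\pm1$. For real numbers $\zeta_0,\dots,\zeta_3$,
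\begin{equation}\label{signs}
\begin{aligned}
\frac12\sum_{\sigma,\tau=\pm1}&|\zeta_0+\sigma\zeta_1+\tau\zeta_2+\sigma\tau\zeta_3|\\
&=\sum_{\sigma=\pm1}\max\big(|\zeta_0+\sigma\zeta_1|,|\zeta_2+\sigma\zeta_3|\big)\le\max_{\a\in\mathcal A}\sum_i\a_i\zeta_i.
\end{aligned}
\end{equation}
Indeed, the middle expression is at most $2\max_i|\zeta_i|$ if both maxima are attained in the same position, and at most $\sum_i|\zeta_i|$ otherwise. For $\a,\b,\g\in\mathcal A$, set
\[
\begin{aligned}
F&=\a_0\,a+\a_1(s+u)+\a_2(2s'-t')+\a_3(x+z),\\
G&=\b_0\,a+\b_1(2s-t)+\b_2(s'+u')+\b_3(x-z),\\
H&=2\g_0\,a+2\g_1(s-\tfrac u3)+2\g_2(s'-\tfrac{u'}3)+\tfrac23\g_3\,y.
\end{aligned}
\]
The group generated by $(12)$ and $(34)$ is transitive on $S_0$. It has two orbits of four edges in $O$, which are exchanged by $(13)(24)$. Hence \eqref{forms} and \eqref{signs} give
\[
W\le\max_{\a,\b}\,(F+G)(\xi),\qquad W_0\le\max_\g H(\xi).
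\]
The hexagons $h_{12},h_{15},h_{25}$ contribute $\frac43|u|+2\max(|s+t+\frac u3|,|z+\frac{x+y}3|)$ to $W_1$, and the other three are their images under $(13)(24)$. So $W_1=\max\,(M+M')(\xi)$, where $M$ and $M'$ range independently over forms of three kinds:
\[
\begin{array}{c|l|l|c}
\mbox{kind}&M&M'&\mbox{squared norm}\\\hline
\mbox{(i)}&\pm2(s+t+u)&\pm2(s'+t'+u')&24\\
\mbox{(ii)}&\pm2(s+t-\frac u3)&\pm2(s'+t'-\frac{u'}3)&40/3\\
\mbox{(iii)}&\pm\frac43u\pm2(z+\frac{x+y}3)&\pm\frac43u'\pm2(z+\frac{y-x}3)&40/3
\end{array}
\]

It is thus enough to prove that $\|\Omega\|^2\le128$ whenever $\Omega$ is one of
\[F+G+H,\qquad F+G+M+M',\qquad H+M+M'.\]
The squared norms of $F,G,H$ depend only on the types of $\a,\b,\g$:
\[
\begin{array}{c|ccccc}
\mbox{type}&0&1&2&3&*\\\hline
|F|^2&8&16&24&16&16\\
|G|^2&8&24&16&16&16\\
|H|^2&32&64/3&64/3&32/3&64/3
\end{array}
\]
Their scalar products are
\begin{equation}\label{products}
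\la F,G\ra=2\,\a\cdot\b,\quad\la F,H\ra=4(\a_0\g_0+\a_2\g_2),\quad\la G,H\ra=4(\b_0\g_0+\b_1\g_1).
\end{equation}
Here $\a\cdot\b=4$ if $\a=\b$, and $\a\cdot\b\le2$ otherwise. We always have $\la G,M\ra=\la F,M'\ra=0$. The product $\la M,M'\ra$ vanishes unless both forms are of kind (iii), in which case it is $\pm\frac{16}3$. Finally,
\begin{equation}\label{Mproducts}
\begin{array}{c|ccc}
\mbox{kind}&\mbox{(i)}&\mbox{(ii)}&\mbox{(iii)}\\\hline
\la F,M\ra&\pm8\a_1&0&\pm4\a_1\pm4\a_3\\
\la G,M'\ra&\pm8\b_2&0&\pm4\b_2\pm4\b_3\\
\la H,M\ra&0&\pm\frac{16}3\g_1&\pm\frac83\g_1\pm\frac83\g_3\\
\la H,M'\ra&0&\pm\frac{16}3\g_2&\pm\frac83\g_2\pm\frac83\g_3
\end{array}
\end{equation}

\medskip
$1^\circ$ Let $\Omega=F+G+H$. If $\g$ is of type 0, then
\[
|\Omega|^2\le32+(|F|^2+16|\a_0|)+(|G|^2+16|\b_0|)+4\,\a\cdot\b\le32+40+40+16=128.
\]
Otherwise $|H|^2\le\frac{64}3$, and $2\la F+G,H\ra\le32$ by \eqref{products}. Also $|F+G|^2$ is at most $40+16$ if $\a=\b$, and at most $48+8$ if $\a\ne\b$. So $|\Omega|^2\le56+32+\frac{64}3<128$.

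\medskip
$2^\circ$ Let $\Omega=F+G+M+M'$. With $X=|F+M|^2$ and $X'=|G+M'|^2$, we have
\begin{equation}\label{split}
|\Omega|^2=X+X'+4\,\a\cdot\b+2\la M,M'\ra.
\end{equation}
If $M$ is of kind (ii) or (iii), then $X\le\frac{40}3+|F|^2+8(|\a_1|+|\a_3|)\le\frac{136}3$. If $M$ is of kind (i), then $X=24+|F|^2\pm16\a_1$. This is at most $32,72,48,40,56$ for $\a$ of type $0,1,2,3,*$ respectively, and for type 1 it is either 72 or 8. So $X\le56$, unless $M=\pm2(s+t+u)$ and $\a=\pm(0,2,0,0)$ with the same sign. The symmetric statements hold for $X'$.

Suppose first that $X,X'\le56$. If $M$ and $M'$ are both of kind (iii), then \eqref{split} gives $|\Omega|^2\le\frac{272}3+16+\frac{32}3<128$. If not, it gives $|\Omega|^2\le56+56+16=128$.

In the remaining case, after applying $(13)(24)$ and changing the sign of $\Omega$ if necessary, we have $\a=(0,2,0,0)$ and $M=2(s+t+u)$. Then
\[
F+M=4s+2t+4u,\qquad|\Omega|^2=72+X'+8\b_1.
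\]
If $M'$ is of kind (ii) or (iii), then
\[
X'+8\b_1\le\tfrac{40}3+|G|^2+8(|\b_1|+|\b_2|+|\b_3|)\le\tfrac{40}3+40<56,
\]
and $|\Omega|^2<128$. If $M'=2\tau(s'+t'+u')$ with $\tau=\pm1$, then
\[X'+8\b_1=24+|G|^2+16\tau\b_2+8\b_1.\]
This exceeds 56 only when $\b$ is $(0,0,2\tau,0)$, $(0,2,0,0)$ or $(\pm1,1,\tau,\pm1)$. The corresponding forms are
\[
\begin{aligned}
\Omega^{(1)}&=4s+2t+4u+\tau(4s'+2t'+4u'),\\
\Omega^{(2)}&=8s+4u+\tau(2s'+2t'+2u'),\\
\Omega^{(3)}&=6s+t+4u+\tau(3s'+2t'+3u')\pm a\pm(x-z).
\end{aligned}
\]

For these we need the comass itself. In a suitable orthonormal basis, a 2-form on $\R^5$ reads $\lambda\xi_{12}+\mu\xi_{34}$ with $\lambda\ge\mu\ge0$. Then $\|\Omega\|=\lambda$ and $|\Omega|^2=\lambda^2+\mu^2$. Moreover, in any orthonormal basis,
\[
\lambda^2\mu^2=\big|\tfrac12\Omega\wedge\Omega\big|^2=\sum_{i<j<k<l}{\rm Pf}_{ijkl}^2,\qquad{\rm Pf}_{ijkl}=\Omega_{ij}\Omega_{kl}-\Omega_{ik}\Omega_{jl}+\Omega_{il}\Omega_{jk}.
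\]
In our original basis we find
\[
\begin{array}{c|c|ccc|c}
&|\Omega|^2&|{\rm Pf}_{1234}|/\sqrt2&|{\rm Pf}_{1345}|/\sqrt3&|{\rm Pf}_{2345}|/\sqrt6&\lambda^2\mu^2\\\hline
\Omega^{(1)}&144&16&0&16&\ge2048\\
\Omega^{(2)}&136&16&28&4&\ge2960\\
\Omega^{(3)}&136&14\mbox{ or }16&16&10&\ge1760
\end{array}
\]
In each line,
\[
(128-\lambda^2)(128-\mu^2)=\lambda^2\mu^2-128\,(|\Omega|^2-128)\ge0.
\]
Since $\mu^2\le\frac12|\Omega|^2<128$, it follows that $\lambda^2\le128$.

\medskip
$3^\circ$ Let $\Omega=H+M+M'$. By \eqref{Mproducts}, $|M|^2+2\la H,M\ra$ equals 24 for kind (i), and is at most $\frac{40}3+\frac{64}3=\frac{104}3$ for the other kinds. The same holds for $M'$. Hence
\[
|\Omega|^2\le32+\tfrac{208}3+\tfrac{32}3=112.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{petersen}]
Lemma \ref{sum} gives \eqref{total}, while Lemma \ref{patterns} and Proposition \ref{estimate} give \eqref{pointwise}. By Proposition \ref{criterion}, the Petersen cone is minimal modulo 2 in $\R^5$, and hence in every $\R^n$ with $n\ge5$. By Proposition \ref{compare}, it is Almgren minimal.
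\end{proof}

\begin{cor}\label{families}
Let each of $K_1,\dots,K_N\subset\R^n$ be a plane, a $\Y$ set, a $\T$ set, a copy of $Y\times Y$ or a Petersen cone, centered at the origin. If their linear spans are $\frac1{192}$-orthogonal, then $\bigcup_iK_i$ is an Almgren minimal cone.
\end{cor}

\begin{proof}
These cones are minimal modulo 2, by Proposition \ref{known} and Theorem \ref{petersen}. The first Betti numbers of their links are $1,2,3,4$ and $6$. We apply Theorem \ref{union} with $p=2$ and $r=6$, and then Proposition \ref{compare}.
\end{proof}

\end{document}
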